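\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\A{{\mathbb A}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\V{{\mathbb V}}
\def\W{{\mathbb W}}
\def\Gm{{\mathbb G}_m}
\def\sL{{\mathcal L}}
\def\sV{{\mathcal V}}
\def\sS{{\mathcal S}}
\def\sK{{\mathcal K}}
\def\G{{\mathbf \Gamma}}
\def\Hom{\operatorname{Hom}}

\title{The Hodge structure of Frobenius constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A one-parameter family of algebraic varieties gives rise to an infinite sequence of numbers. Consider, for instance, the Legendre curves $y^2=x(x-1)(x-\lambda)$ and the period $\delta(\lambda)=\pi\,{}_2F_1(\frac12,\frac12;1;1-\lambda)$ of the cycle which vanishes at $\lambda=1$. Choose a coordinate on the base, say $t=\lambda/(1+a\lambda)$ with $a\ge0$, and expand
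\be\label{Legendre}
\kappa(s)=s^2\int_0^1 t^s\,\delta(\lambda)\,\frac{d\lambda}{\lambda}=\sum_{n\ge0}\kappa_ns^n .
\ee
The $\kappa_n$ are the \emph{Frobenius constants} of the family. Golyshev and Zagier~\cite{GZ} introduced them through the monodromy of Frobenius solutions. Bloch and Vlasenko~\cite{BV} identified them with Taylor coefficients of Mellin transforms such as~\eqref{Legendre} and deduced that they are periods. Kerr~\cite{Kerr} related the first constant beyond the limiting Hodge structure to motivic cohomology.

Which periods are they? For Ap\'ery's family of K3 surfaces the numerical values found in~\cite{GZ} are multiple zeta values. For Beauville's families of elliptic curves, Roy and Vlasenko~\cite{RV} computed $\kappa_0,\kappa_1,\kappa_2$ and recognized many further constants as polynomials in zeta values. Bloch and Vlasenko do not expect such behaviour in general. They ask why it is seen for Beauville's families and for mirrors of Fano manifolds.

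In this paper we determine the pure Hodge structures from which the Frobenius constants are built. We do so for every irreducible Picard--Fuchs equation without rotational symmetry. Up to Tate twist they are exactly the constituents of three objects: the parabolic cohomology of the family and the monodromy coinvariants at $t=0$ and at $t=\infty$. It is easy to see that nothing else can occur. The main point is that nothing is lost: a single sequence $\kappa_n$, attached to one differential form and one path, sees all of these constituents.

This gives a necessary and sufficient condition for the Frobenius constants to be of Tate type, as multiple zeta values are. For a family of elliptic curves the condition is that the total space be rational and the fibre at infinity be singular. Among the 17 Fano threefolds of Picard rank one it can be met for all except $V_{22}$. For the Grassmannian $G(k,N)$ with $N$ an odd prime it holds exactly when $k(N-k)<2N$. So the phenomenon is not a general feature of mirrors of Fano manifolds. In the examples of Ap\'ery and Beauville, Tate type is forced by the fact that the recurrence has only three terms.

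These are unconditional statements about the mixed Hodge structure attached to each $\kappa_n$. To conclude that the \emph{number} $\kappa_n$ is not a combination of multiple zeta values one needs Grothendieck's period conjecture. We do not prove the individual evaluations conjectured in~\cite{RV}.

The results are stated in Section~\ref{sec:results}. The main one is Theorem~\ref{main}, and it rests on the irreducibility statement in Theorem~\ref{irreducible}. A Hodge substructure is stable under complex conjugation, which exchanges $s$ and $-\bar s$. In Section~\ref{sec:gamma} we compare gamma functions in the right and left half-planes and show that such stability forces the monodromy to be reducible. Section~\ref{sec:hodge} supplies the Hodge theory, and Section~\ref{sec:examples} treats the examples.

Several ingredients are borrowed. The comparison of half-planes is Birkhoff's connection problem for difference equations, see~\cite{PS}, and we separate exponentials as in the theory of Stokes multipliers. Mixed Hodge structures on Taylor expansions in $s$ come from the logarithm sheaf~\cite{BD}. They were studied for Alexander modules in~\cite{EGHMW}, and for Lauricella functions in~\cite{BrD}.

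We close this introduction by showing how the fibre at infinity enters~\eqref{Legendre}. For $a=0$ one has $\kappa(s)=16^s\,\Gamma(1+s)^4/\Gamma(1+2s)^2$, see~\cite{RV}. Since $t^s=\lambda^s(1-s\log(1+a\lambda)+\ldots)$, the constants $\kappa_0,\kappa_1,\kappa_2$ do not depend on $a$, while
\[
\kappa_3(a)=\kappa_3(0)-\int_0^1\log(1+a\lambda)\,\delta(\lambda)\frac{d\lambda}{\lambda},
\qquad
\frac{d\kappa_3}{da}=-\int_0^1\frac{\delta(\lambda)\,d\lambda}{1+a\lambda}.
\]
The last integral jumps by $\pm2\pi i\,\delta(-1/a)/a$ across the half-line $a<-1$. Here $\delta(-1/a)$ is a period of the elliptic curve lying over $t=\infty$. For a fixed family there is no parameter to differentiate, and Theorem~\ref{main} takes the place of this computation.

\section{Frobenius constants of Tate type}\label{sec:results}

Let $\Sigma\subset\C^*$ be a finite non-empty set and $U=\Gm\setminus\Sigma$. Let $\V$ be a polarizable variation of rational Hodge structure on $U$ with quasi-unipotent local monodromy. We assume that the local system $\V\otimes\C$ is irreducible and that its monodromy $\sigma_c$ is non-trivial for each $c\in\Sigma$. Put
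\[
d=\sum_{c\in\Sigma}\operatorname{rank}(\sigma_c-1).
\]
We call $\V$ \emph{primitive} if, for every root of unity $\zeta\ne1$, the local system $\V\otimes\C$ is not isomorphic to its pull-back under $t\mapsto\zeta t$. This holds, for example, when $\Sigma$ has a unique point of smallest modulus.

Let $\sV$ be the algebraic connection with regular singularities underlying $\V$, and let $\omega$ be a section of $\sV$ over $U$. Its periods $\langle\varepsilon,\omega\rangle$, where $\varepsilon$ is a local section of $\V^\vee$, span the solutions of a Picard--Fuchs operator $L$. We assume that a period which is single-valued near a point of $\Sigma$ is holomorphic at that point.

Fix a path from some $c\in\Sigma$ to $0$ and a vanishing cycle $\delta\in(\sigma_c-1)\V^\vee$. Let $r$ be the multiplicity of the root $1$ in the minimal polynomial of $\delta$ with respect to the monodromy at $0$. Define
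\be\label{kappa}
\G(s)=\int_c^0t^{s-1}\langle\delta,\omega\rangle\,dt,\qquad
\kappa(s)=s^r\,\G(s)=\sum_{n\ge0}\kappa_ns^n .
\ee
The integral is continued analytically from $\mathrm{Re}(s)\gg0$. If it diverges at $c$, it is regularized as in Section~\ref{sec:gamma}. We assume that $\G$ is not identically zero. When $0$ is a point of maximally unipotent monodromy with exponent $0$ and $c$ is a conifold point, the $\kappa_n$ are, up to a common factor, the Frobenius constants of the adjoint of $L$, see~\cite[Theorem~30]{BV}. We use the same name in general.

Let $\sL_n$ be the logarithm sheaf on $\Gm$. This is the bundle $\mathcal O[s]/s^n$ with the connection $\nabla=\mathrm d+s\,dt/t$. Its rational structure is $t^{-s}\,\Q[2\pi is]/s^n$, and $s^k$ has Hodge type $(-k,-k)$. It is an admissible variation of mixed Hodge structure with graded pieces $\Q(0),\ldots,\Q(n-1)$. Writing $j$ for open embeddings of curves, we put
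\[
M_n=H^1(\Gm,\,j_*\V\otimes\sL_n),\qquad M=\varprojlim M_n .
\]
The $M_n$ are mixed Hodge structures~\cite{SZ,Saito}.

We will see in Section~\ref{sec:gamma} that $M$ is a free module of rank $d$ over $\Q[[2\pi is]]$ and that $M_n=M/(2\pi is)^nM$. Multiplication by $2\pi is$ is a morphism $M(1)\to M$. Hence $M_n$ is an iterated extension of $M_1,M_1(1),\ldots,M_1(n-1)$. For $M_1$ there is an exact sequence~\cite{Zucker}
\be\label{M1}
0\longrightarrow H^1(\P^1,j_*\V)\longrightarrow M_1\longrightarrow V_0(-1)\oplus V_\infty(-1)\longrightarrow0 .
\ee
Here $V_0$ and $V_\infty$ are the monodromy coinvariants of the limiting mixed Hodge structures at $0$ and $\infty$.

We will also see that $\omega$ defines a class in $M_{n+1}\otimes\C$, and that the integral~\eqref{kappa} defines a rational linear form $\xi_n$ on $M_{n+1}$ with
\be\label{period}
\kappa_n=(2\pi i)^{n-r}\,\xi_n(\omega).
\ee
Only a part of $M_{n+1}$ is needed to carry this period. The following is the usual minimal object of a matrix coefficient, compare~\cite[\S2]{Brown}.

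\begin{definition}
Let $A_{n+1}\subset M_{n+1}$ be the smallest mixed Hodge substructure whose complexification contains $\omega$. Let $B_{n+1}\subset M_{n+1}$ be the largest one on which $\xi_n$ vanishes. The \emph{Hodge structure of $\kappa_n$} is
\[
K_n=A_{n+1}/(A_{n+1}\cap B_{n+1}).
\]
A mixed Hodge structure is of \emph{Tate type} if all its simple constituents have the form $\Q(k)$. We say that $\kappa_n$ is of Tate type if $K_n$ is.
\end{definition}

Suppose that $\V$ and $\omega$ come from a family defined over $\overline\Q$. Then $K_n$ is a subquotient of the Hodge realization of any motive which carries the formal period~\eqref{period}. The period conjecture therefore implies that, if $\kappa_n$ is not of Tate type, it is not a $\overline\Q[\pi^{\pm1}]$-linear combination of multiple zeta values, or of any periods of mixed Tate motives over number fields.

\begin{theorem}\label{main}
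Let $\V$ be primitive. Then every $M_m$ is a subquotient of a finite direct sum of Tate twists of the $K_n$. If $d\ge2$, this remains true after finitely many $K_n$ are discarded.

In particular, up to Tate twist, the simple constituents of the $K_n$ are exactly those of
\be\label{three}
H^1(\P^1,j_*\V),\qquad V_0,\qquad V_\infty ,
\ee
and the following conditions are equivalent:
\begin{itemize}
\item[(a)] all $\kappa_n$ are of Tate type;
\item[(b)] all but finitely many $\kappa_n$ are of Tate type;
\item[(c)] the three Hodge structures~\eqref{three} are of Tate type.
\end{itemize}
\end{theorem}

Thus the answer does not depend on $\omega$, on $\delta$ or on the path. The implication (c)$\Rightarrow$(a) follows at once from~\eqref{M1} and does not need primitivity. The rest comes from the next theorem. By a \emph{substructure} of $M$ we mean a closed subspace whose image in every $M_n$ is a mixed Hodge substructure.

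\begin{theorem}\label{irreducible}
Let $\V$ be primitive.
\begin{itemize}
\item[(i)] A non-zero substructure of $M$ which is stable under multiplication by $2\pi is$ has finite codimension.
\item[(ii)] If $d\ge2$, then $M$ has no non-zero substructure of finite dimension.
\end{itemize}
\end{theorem}

Condition (c) can be decided in practice. In the first application $\theta=t\frac{d}{dt}$.

\begin{corollary}\label{three-term}
If $L=P_0(\theta)+tP_1(\theta)+t^2P_2(\theta)$ and the monodromy at $0$ is maximally unipotent, then all $\kappa_n$ are of Tate type.
\end{corollary}

\begin{theorem}\label{elliptic}
Let $f:X\to\P^1$ be a relatively minimal elliptic surface with a section and with non-constant $j$-invariant. Suppose that $\V=R^1f_*\Q|_U$ is primitive.
\begin{itemize}
\item[(i)] If $X$ is not rational, or if the fibre at $\infty$ is smooth, then infinitely many $\kappa_n$ are not of Tate type.
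\item[(ii)] If $X$ is rational and the fibre at $\infty$ is singular, then all $\kappa_n$ are of Tate type. If moreover $f$ is defined over $\overline\Q$, and $\omega\wedge dt/t$ is a regular $2$-form on $f^{-1}(\Gm)$ defined over $\overline\Q$, then the numbers $\kappa_n$ are periods of mixed Tate motives over a number field.
\end{itemize}
\end{theorem}

Part (ii) holds without primitivity. It covers all the constants considered in~\cite{RV}, including those left unidentified there. By the recent preprint~\cite{KRS}, such periods can be expressed through multiple polylogarithms at algebraic points.

For a Fano manifold, $\V$ is the variation given by its regularized quantum differential equation. For Grassmannians we recall the construction in Section~\ref{sec:examples}.

\begin{theorem}\label{Fano}
{\rm(i)} For each Fano threefold of Picard rank one other than $V_{22}$, the parameter $t$ can be chosen so that all $\kappa_n$ are of Tate type. For $V_{22}$ infinitely many $\kappa_n$ are not of Tate type, whichever coordinate $t$ vanishing at the point of maximally unipotent monodromy is used.

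{\rm(ii)} Let $N$ be odd and $0<k<N$. Suppose that no $k$ distinct $N$th roots of unity add up to zero, as is the case when $N$ is prime. Then the Frobenius constants of $G(k,N)$ are all of Tate type if and only if $k(N-k)<2N$.
\end{theorem}

The last inequality also characterizes the Grassmannians of finite cluster type~\cite{Scott}. Table~\ref{examples} collects some cases of these results.

\begin{table}[ht]
\caption{Constituents of the $K_n$ which are not of Tate type, up to twist.}\label{examples}
\begin{tabular}{l|c|l}
family & $d$ & non-Tate constituents\\
\hline
Legendre, $a=0$ in~\eqref{Legendre} & 1 & none\\
Beauville, with singular fibres at $0,\infty$ & 2 & none\\
Ap\'ery's K3 surfaces & 2 & none\\
$G(3,7)$ & 5 & none\\
\hline
Legendre, $a>0$ in~\eqref{Legendre} & 3 & $H^1$ of the fibre at $\infty$\\
$V_{22}$ & 3 or 4 & transcendental $H^2$ of the fibre at $\infty$\\
$G(3,11)$ & 15 & $V_\infty$, pure of odd weight
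\end{tabular}
\end{table}

\section{Generalized gamma functions}\label{sec:gamma}

We work in the coordinate $u=\log t$. Let $\tilde\Sigma\subset\C$ be the preimage of $\Sigma$ and $\tilde U=\C\setminus\tilde\Sigma$. A section $m$ of $\sV$ over $U$ and a cycle $\xi\in H_1(\tilde U,\V^\vee)$ determine the generalized gamma function of~\cite[\S1]{BV},
\[
\G_\xi(m)(s)=\int_\xi e^{su}\,m\,du .
\]
It is entire, and $s\,\G_\xi(m)=-\G_\xi(\theta m)$. Translating $\xi$ by $2\pi i$ multiplies it by $T=e^{2\pi is}$. In this way $H_1(\tilde U,\V^\vee)$ is a module over $\Lambda=\Q[T^{\pm1}]$.

A \emph{local cycle} is a small circle around a point of $\tilde\Sigma$ with a coefficient invariant under the local monodromy. Let $Z$ be the quotient of $H_1(\tilde U,\V^\vee)$ by the span of the local cycles. We will give two systems of coordinates on $Z$.

A \emph{row} is the set of points of $\tilde\Sigma$ on one horizontal line. Cut the plane along the half-line going to the right from the leftmost point of each row. What remains is simply connected and invariant under translation by $2\pi i$. Let $V$ be the space of sections of $\V^\vee$ over it. For $p\in\tilde\Sigma$ let $\sigma_p\in GL(V)$ be the monodromy along a small positive circle starting just above $p$, and put $E_p=(\sigma_p-1)V$. The monodromy group of $\V^\vee$ is generated by the $\sigma_p$ and the translation.

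Let $\lambda_p$ and $\rho_p$ be the paths which go from $p$ to $-\infty$ and to $+\infty$ just above the row of $p$. For $\delta=(\sigma_p-1)\varepsilon\in E_p$, the chain $\lambda_p\otimes\delta$ consists of the small circle with initial coefficient $\varepsilon$, followed by the rest of $\lambda_p$ with coefficient $\delta$. Modulo local cycles it depends only on $\delta$. The same convention applies to $\rho_p$, and it is the regularization meant in~\eqref{kappa}. By the left and right half-planes we mean $\mathrm{Re}(u)\ll0$ and $\mathrm{Re}(u)\gg0$.

\begin{lemma}\label{cycles}
Modulo chains in the left half-plane, every $\xi\in Z$ is uniquely a finite sum $\sum_p\lambda_p\otimes\delta_p$. This identifies $Z$ with
\[
\Bigl\{(\delta_p)\in\bigoplus_pE_p\;:\;\sum_p\delta_p=0\Bigr\}.
\]
Modulo chains in the right half-plane, $\xi$ equals $\sum_p\rho_p\otimes\delta'_p$ with the following coefficients. If $q_1,q_2,\ldots$ are the points of a row from left to right, and $v$ is the sum of the $\delta_p$ over all lower rows, then
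\be\label{connection}
\delta'_{q_j}=\delta_{q_j}-(\sigma_{q_j}-1)\,\sigma_{q_{j-1}}\cdots\sigma_{q_1}v .
\ee
\end{lemma}

\begin{proof}
The group $\pi_1(\tilde U)$ is freely generated by the loops which come from the left half-plane along $\lambda_p$ and encircle $p$. So $H_1(\tilde U,\V^\vee)$ consists of the finite families $(\varepsilon_p)$ in $V$ with $\sum(\sigma_p-1)\varepsilon_p=0$. Dividing by local cycles gives the first claim.

For the second claim we compute modulo both half-planes. Nothing is lost, because the left half-plane is contractible. Let $h^+$ and $h^-$ be the horizontal lines just above and just below a row, oriented to the right. For $p$ in this row,
\[
\lambda_p\otimes\delta_p=\rho_p\otimes\delta_p-h^+\otimes\delta_p .
\]
The line $h^+$ of one row is homotopic to the line $h^-$ of the next row above. Summation by parts therefore gives
\[
\xi=\sum_p\rho_p\otimes\delta_p+\sum_{\text{rows}}(h^+\otimes v-h^-\otimes v).
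\]
We pass from $h^+$ to $h^-$ by inserting small circles around $q_1,q_2,\ldots$ in turn. The $j$th insertion adds the chain $\rho_{q_j}\otimes(\sigma_{q_j}-1)\sigma_{q_{j-1}}\cdots\sigma_{q_1}v$. This proves~\eqref{connection}.
\end{proof}

Choose logarithms $p_1,\ldots,p_l$ of the points of $\Sigma$ and put $E=\bigoplus_jE_{p_j}$. Then $\dim E=d$ and $\bigoplus_pE_p=E\otimes\Lambda$. The coordinates $(\delta_p)$ embed $Z$ into $E\otimes\Lambda$ with finite-dimensional cokernel. Hence $Z$ is free of rank $d$ over $\Lambda$. The map $\xi\mapsto(\delta'_p)$ is $\Lambda$-linear too. It is injective, since $\delta'_p=\delta_p$ on the lowest row where $(\delta_p)$ is non-zero. So there is a connection matrix
\[
C\in GL\bigl(E\otimes\Q(T)\bigr),\qquad(\delta'_p)=C\,(\delta_p).
\]

We can now prove the facts announced in Section~\ref{sec:results}. By irreducibility $H_0(\tilde U,\V^\vee)=0$. The universal coefficient theorem over $\Lambda$ then identifies $H^1(U,\V\otimes\sL_n)$ with the space of $\Lambda$-linear maps from $H_1(\tilde U,\V^\vee)$ to $\Q[2\pi is]/s^n$. The de Rham class of $m\,dt/t$ becomes the map $\G(m):\xi\mapsto\G_\xi(m)$. The subspace $M_n$ consists of the classes which vanish on punctured discs around $\Sigma$, that is, on local cycles. Therefore
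\be\label{M-Betti}
M=\Hom_\Lambda\bigl(Z,\Q[[2\pi is]]\bigr),\qquad
M_\C:=\varprojlim\,(M_n\otimes\C)=\Hom_\Lambda\bigl(Z,\C[[s]]\bigr),
\ee
and $M_n$ is the reduction of $M$ modulo $(2\pi is)^n$.

Our assumption on $\omega$ says that $\G(\omega)$ lies in $M_\C$. We denote this element again by $\omega$. Let $R$ be the minimal polynomial of $\delta$ with respect to the translation. Applying $R(T)$ to the chain of integration in~\eqref{kappa} gives a cycle $\xi\in Z$ with $\G_\xi(\omega)=R(T)\,\G(s)$. The formula
\be\label{xi-hat}
\hat\xi(x)=\frac{(2\pi is)^r}{R(T)}\,x(\xi)=\sum_{n\ge0}\xi_n(x)\,(2\pi is)^n
\ee
defines a non-zero $\Q[[2\pi is]]$-linear form on $M$. Its coefficient $\xi_n$ factors through $M_{n+1}$ and satisfies~\eqref{period}.

By~\eqref{M-Betti}, complex conjugation acts on $M_\C$ by
\[
\bar x(\xi)=x(\xi)^*,\qquad\text{where } g^*(s)=\overline{g(-\bar s)} .
\]
Note that $T^*=T$. We call $x\in M_\C$ \emph{algebraic} if $x=\G(m)$ for a section $m$ of $\sV$ over $U$. The aim of this section is the following statement.

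\begin{proposition}\label{real-span}
Suppose that no ratio of two distinct points of $\Sigma$ is a root of unity. Let $x_1,\ldots,x_k\in M_\C$ be algebraic and linearly independent over $\C((s))$. If their $\C((s))$-span is stable under complex conjugation, then $k=0$ or $k=d$.
\end{proposition}

We need three lemmas. A \emph{wide sector} is a domain $|s|>s_0$, $\alpha<\arg s<\beta$, where $\alpha<0<\beta$ and $\pi<\beta-\alpha<2\pi$.

\begin{lemma}\label{growth}
Let $x=\G(m)$ be algebraic. There is a wide sector $\sS$, whose angles do not depend on $x$, with the following property. There are row vectors $\Phi,\Psi$ of length $d$, holomorphic and of polynomial growth on $\sS$, such that for all $\xi=(\delta_p)\in Z$
\[
x(\xi)=\Phi\,\Delta\,(\delta_p),\qquad \bar x(\xi)=\Psi\,\Delta^*\,C\,(\delta_p).
\]
Here $\Delta$ and $\Delta^*$ act on $E_{p_j}$ as the scalars $e^{p_js}$ and $e^{-\bar p_js}$.
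\end{lemma}

\begin{proof}
For $\delta\in E_p$ put
\[
\phi_\delta(s)=\int_{\lambda_p\otimes\delta}e^{s(u-p)}m\,du,\qquad
\psi_\delta(s)=\int_{\rho_p\otimes\delta}e^{s(u-p)}m\,du .
\]
These are well defined because $x$ vanishes on local cycles. The singularities at $t=0,\infty$ are regular, so they converge for real $s\gg0$ and $s\ll0$ respectively. Moving the chains in Lemma~\ref{cycles} to $-\infty$ and to $+\infty$, we get
\be\label{two-expansions}
x(\xi)=\sum_pe^{ps}\phi_{\delta_p}(s)\quad(s\gg0),\qquad
x(\xi)=\sum_pe^{ps}\psi_{\delta'_p}(s)\quad(s\ll0).
\ee

The set $\tilde\Sigma$ is periodic and lies in a vertical strip. Hence there is a small $\vartheta_0>0$ such that, for $0<\vartheta\le\vartheta_0$, the rays $p-\R_{>0}e^{-i\vartheta}$ and $p+\R_{>0}e^{i\vartheta}$ avoid $\tilde\Sigma$. We replace $\lambda_p$ and $\rho_p$ by these rays. On the rays and near $p$, the periods of $m$ are $O(|u-p|^{-b}e^{b|u-p|})$ for some $b>0$. Give the small circle the radius $1/|s|$. We find that both $\phi_\delta$ and $\psi_\delta^*$ are holomorphic and $O(|s|^b)$ in the half-plane $\mathrm{Re}(se^{-i\vartheta})>b+1$.

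The two half-planes with $\vartheta=\vartheta_0/2$ and $\vartheta=\vartheta_0$ together cover a wide sector. Let $\Phi$ and $\Psi$ consist of the $\phi_\delta$ and $\psi^*_\delta$, where $\delta$ runs through rational bases of the $E_{p_j}$. The lemma follows from~\eqref{two-expansions} by analytic continuation, after applying $*$ to the second formula.
\end{proof}

Let $\sK$ be the field of fractions of the ring of holomorphic functions of polynomial growth on a wide sector $\sS$.

\begin{lemma}\label{exponentials}
The functions $e^{\mu s}$, $\mu\in\C$, are linearly independent over $\sK$.
\end{lemma}

\begin{proof}
Suppose that $\sum g_\mu e^{\mu s}=0$ is a finite relation with non-zero coefficients. We may assume that the $g_\mu$ are holomorphic and bounded. Choose a ray in $\sS$ on which the numbers $\mathrm{Re}(\mu s)$ are distinct. The coefficient $g$ of the dominant exponential then decays exponentially along this ray.

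This contradicts Watson's uniqueness theorem, whose proof we recall. After a rotation, substitute $s=z^\gamma$ with $\gamma=(\beta-\alpha)/\pi>1$. Then $g$ is bounded on a half-plane $\mathrm{Re}(z)\ge z_0$ and decays faster than any exponential along a ray in it. For each $n$, the function $g\,e^{n(z-z_0)}$ is bounded on this ray and on the boundary line. By the Phragm\'en--Lindel\"of principle it is bounded on both sides of the ray, and hence it is bounded by $\sup|g|$. Letting $n\to\infty$ gives $g=0$.
\end{proof}

We call a subspace of $E\otimes\C$ \emph{graded} if it is a direct sum of subspaces of the $E_{p_j}\otimes\C$.

\begin{lemma}\label{graded}
Let $W,W'\subset E\otimes\C$ be graded subspaces of the same dimension. If $C$ maps $W\otimes\C(T)$ into $W'\otimes\C(T)$, then $W=0$ or $W=E\otimes\C$.
\end{lemma}

\begin{proof}
We use complex coefficients throughout. Translating the summands of $W$ and $W'$ gives subspaces $W_p,W'_p\subset E_p$ for all $p\in\tilde\Sigma$. By hypothesis, a cycle with all $\delta_p\in W_p$ has all $\delta'_p\in W'_p$.

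Put $V'=\sum_pW_p\subset V$. The translation is an automorphism of this finite-dimensional space. By the Cayley--Hamilton theorem, $V'$ is spanned by the $W_p$ above any given row, and also by the $W_p$ below any given row. In particular, every finite family $\delta_p\in W_p$ can be completed to a cycle by adding terms in $W_p$ for points $p$ as high as we like. Such terms do not affect~\eqref{connection} in lower rows.

First complete a single vector $\delta_q\in W_q$. Then $\delta'_q=\delta_q$, so $W_q\subset W'_q$. Comparing dimensions gives $W'=W$.

Next fix a row $q_1,q_2,\ldots$ and a vector $v\in V'$. Complete a family which is supported below this row and has sum $v$. Formula~\eqref{connection} shows that
\be\label{inclusion}
(\sigma_{q_j}-1)\,\sigma_{q_{j-1}}\cdots\sigma_{q_1}V'\subset W_{q_j}\subset V' .
\ee
By induction on $j$, each $\sigma_{q_j}$ preserves $V'$. So $V'$ is invariant under the whole monodromy group. If $W\ne0$, irreducibility gives $V'=V$. Then~\eqref{inclusion} says that $E_q\subset W_q$ for every $q$.
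\end{proof}

\begin{proof}[Proof of Proposition~\ref{real-span}]
Apply Lemma~\ref{growth} to $x_1,\ldots,x_k$ in a common wide sector. We obtain $k\times d$ matrices $\Phi$ and $\Psi$ over $\sK$. The hypotheses on the $x_i$ say that certain minors formed from the entire functions $x_i(\xi)$ and $\bar x_i(\xi)$ have zero or non-zero Taylor series. So they also hold over the field of meromorphic functions on $\sS$. Thus $\Phi\Delta$ and $\Psi\Delta^*C$ have rank $k$ and the same kernel.

Choose a non-zero polynomial $Q(T)$ such that $QC$ has entries in $\Lambda$, and write
\[
Q\,\Delta^*C\Delta^{-1}=\sum_\mu Y_\mu\,e^{\mu s}
\]
with constant matrices $Y_\mu$. The $(i,j)$ block of $Y_\mu$ is the coefficient of $T^n$ in the $(i,j)$ block of $QC$ if
\be\label{mu}
\mu=-\bar p_i-p_j+2\pi\sqrt{-1}\,n ,\qquad n\in\Z,
\ee
and it is zero if $\mu$ is not of this form. For a vector $w\in\ker\Phi$ with entries in $\sK$ we have $\sum_\mu e^{\mu s}\,\Psi Y_\mu w=0$. By Lemma~\ref{exponentials} each term vanishes. Therefore $(\ker\Phi,\ker\Psi)$ is a $\sK$-point of the complex projective variety
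\[
\mathcal X=\bigl\{(W,W')\;:\;\dim W=\dim W'=d-k,\quad Y_\mu W\subset W'\text{ for all }\mu\bigr\}.
\]
In particular $\mathcal X$ is not empty.

By assumption, $p_i-p_j\notin2\pi\sqrt{-1}\,\Q$ for $i\ne j$. Hence there is a $\Q$-linear map $\nu:\C\to\Q$ which kills $2\pi\sqrt{-1}$, takes distinct integer values at the $p_j$, and takes distinct integer values at the $\bar p_j$. For $z\in\C^*$ let $g_z$ and $g'_z$ act on $E_{p_j}\otimes\C$ by $z^{\nu(p_j)}$ and $z^{-\nu(\bar p_j)}$. By~\eqref{mu},
\[
g'_z\,Y_\mu\,g_z^{-1}=z^{\nu(\mu)}\,Y_\mu .
\]
So $(W,W')\mapsto(g_zW,g'_zW')$ is an action of $\C^*$ on $\mathcal X$. Since $\mathcal X$ is projective, there is a fixed point $(W,W')$.

At a fixed point both subspaces are graded. Hence every block of every $Y_\mu$ maps the corresponding summand of $W$ into that of $W'$. It follows that $C$ maps $W\otimes\C(T)$ into $W'\otimes\C(T)$. Lemma~\ref{graded} now shows that $d-k$ equals $0$ or $d$.
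\end{proof}

\section{The Hodge filtration}\label{sec:hodge}

To apply Proposition~\ref{real-span} we need algebraic elements in every substructure of $M$. The Hodge filtration provides them. Put $F^pM_\C=\varprojlim F^p(M_n\otimes\C)$.

\begin{lemma}\label{F-algebraic}
For every $p\in\Z$, all elements of $F^pM_\C$ are algebraic.
\end{lemma}

\begin{proof}
We use the following description, see~\cite{SZ} and~\cite[\S3]{Saito}. For an admissible variation on $U$, the subspace $F^pH^1$ is the image of the first hypercohomology of the $p$th filtered piece of the logarithmic de Rham complex of its canonical extension to $\P^1$.

If $\bar\sV$ is the canonical extension of $\sV$, then that of $\sV\otimes\sL_n$ is $\bar\sV[s]/s^n$. For fixed $p$ and all large $n$, the filtered piece in question is
\be\label{complex}
\bigoplus_{k\ge0}F^{p+k}\bar\sV\,s^k\;\xrightarrow{\ \nabla+s\,dt/t\ }\;
\bigoplus_{k\ge0}F^{p-1+k}\bar\sV\,s^k\otimes\Omega^1_{\P^1}(\log).
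\ee
The sums are finite. So this is a complex of coherent sheaves which does not depend on $n$, and its hypercohomology has finite dimension.

Restricted to $U$, a class in the first hypercohomology of~\eqref{complex} is represented by a finite sum $\sum_km_ks^k\,dt/t$. Its gamma functions are those of $m=\sum_k(-\theta)^km_k$. We obtain a finite-dimensional space of maps $\G(m)$ whose reduction modulo $s^n$ is $F^pH^1(U,\sV\otimes\sL_n)$ for all large $n$. A finite-dimensional subspace is closed in the $s$-adic topology, so it contains $F^pM_\C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{irreducible}]
We first reduce to the situation of Proposition~\ref{real-span}. Let $e\ge1$ be divisible by the order of every root of unity that is a ratio of two points of $\Sigma$. Put $\varphi(t)=t^e$ and $\V'=\varphi_*\V$ on $\Gm\setminus\varphi(\Sigma)$. No ratio of two distinct points of $\varphi(\Sigma)$ is a root of unity.

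Since $\V$ is primitive, its rotations by $e$th roots of unity are pairwise non-isomorphic. So $\V'\otimes\C$ is irreducible by Mackey's criterion. Rescaling $s$ by $e$ gives isomorphisms $\varphi^*\sL_n\cong\sL_n$. By the projection formula, $\V$ and $\V'$ have the same system of mixed Hodge structures $M_n$, with the same action of $s$ up to the factor $e$. We may therefore replace $\V$ by $\V'$.

Let $N\subset M$ be a substructure, let $N_n$ be its image in $M_n$, and put $N_\C=\varprojlim(N_n\otimes\C)$. Morphisms of mixed Hodge structures are strict, so the surjections $N_{n+1}\to N_n$ are surjective on each $F^p$. Hence $\bigcup_p(N_\C\cap F^pM_\C)$ is dense in $N_\C$. By Lemma~\ref{F-algebraic}, algebraic elements are dense in $N_\C$.

Suppose that $N\ne0$ is stable under $2\pi is$. Then $N_\C$ is a free $\C[[s]]$-module of some rank $k\ge1$. By density and Nakayama's lemma it has a basis of algebraic elements. It is stable under complex conjugation, so Proposition~\ref{real-span} gives $k=d$. This proves~(i).

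Suppose that $N\ne0$ has finite dimension. Then all its elements are algebraic. A non-zero $x\in N$ satisfies $\bar x=x$, and Proposition~\ref{real-span} with $k=1$ gives $d=1$. This proves~(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $n_0\ge0$ let $B(n_0)\subset M$ be the intersection of the preimages of the $B_{n+1}$ with $n\ge n_0$. Since all $M_m$ have finite dimension, the image of $B(n_0)$ in a given $M_m$ is already the image of a finite subintersection. So $B(n_0)$ is a substructure. It is the largest one on which all $\xi_n$ with $n\ge n_0$ vanish.

In particular, $B(0)$ is the largest substructure in the kernel of the form $\hat\xi$ from~\eqref{xi-hat}. It is therefore stable under $2\pi is$ and has rank less than $d$. By Theorem~\ref{irreducible}(i) it is zero. It follows that $B(n_0)$ embeds into $\bigoplus_{n<n_0}M_{n+1}/B_{n+1}$. If $d\ge2$, Theorem~\ref{irreducible}(ii) then gives $B(n_0)=0$ for every $n_0$.

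Fix $n_0$ with $B(n_0)=0$. By minimality $A_{n+1}$ maps onto $A_n$, so $A=\varprojlim A_n$ is a non-zero substructure. Given $m$, there is an $n_1$ such that the intersection of the preimages of the $B_{n+1}$ with $n_0\le n\le n_1$ has zero image in $M_m$. Thus the kernel of
\[
A\longrightarrow K_{n_0}\oplus\cdots\oplus K_{n_1}
\]
lies in the kernel of $A\to A_m$. Hence $A_m$ is a subquotient of $K_{n_0}\oplus\cdots\oplus K_{n_1}$.

The closure of $\sum_k(2\pi is)^kA$ is a non-zero substructure stable under $2\pi is$. By Theorem~\ref{irreducible}(i) it contains $(2\pi is)^hM$ for some $h$. So the image of the morphism
\[
\bigoplus_{0\le k<m+h}A_{m+h}(k)\longrightarrow M_{m+h}
\]
contains $(2\pi is)^hM_{m+h}\cong M_m(h)$. Together with the previous paragraph, this proves the first two assertions.

Each $K_n$ is a subquotient of $M_{n+1}$. So the description of the constituents and the equivalence of (a) and (c) follow from~\eqref{M1}. Finally, a rational Hodge structure of rank one is of Tate type. If (c) fails, we therefore have $d=\dim M_1\ge2$, and (b) fails by the second assertion.
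\end{proof}

\section{Elliptic surfaces and Fano manifolds}\label{sec:examples}

\begin{proof}[Proof of Corollary~\ref{three-term}]
If the leading coefficient of $L$ vanishes to order $e$ at $c$, then the solutions holomorphic at $c$ have codimension at most $e$ in the space of local solutions. So $\operatorname{rank}(\sigma_c-1)\le e$, and $\dim M_1=d\le2$. The quotient $V_0(-1)$ of $M_1$ has rank one. Hence all constituents of $M_1$ have rank one, and condition (c) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{elliptic}]
The monodromy group has finite index in $SL_2(\Z)$, so $\V\otimes\C$ is irreducible. The Hodge structure $H^1(\P^1,j_*\V)$ has weight $2$ and $h^{2,0}=p_g(X)$, see~\cite{Zucker}. It is of Tate type exactly when $p_g(X)=0$, that is, when $X$ is rational. The coinvariants at a point of $\P^1$ are $H^1$ of the fibre if the fibre is smooth. They have rank one at a multiplicative fibre and vanish at an additive fibre.

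Part (i) now follows from Theorem~\ref{main}. In part (ii), as always for Frobenius constants of a family, the fibre at $t=0$ is understood to be singular. Then all three Hodge structures~\eqref{three} are of Tate type, and so are the $\kappa_n$. (If the fibre at $0$ were smooth, $V_0$ would not be of Tate type and the conclusion of (i) would hold.)

For the last claim put $Y=f^{-1}(\Gm)$. This is a smooth projective rational surface with a union of rational curves removed. Over a large enough number field its motive is therefore mixed Tate. The sheaf $\sL_n$ is the realization of a symmetric power of the Kummer motive over $\Gm$, which is an iterated extension of Tate objects~\cite{HK}. So the cohomology of $Y$ with coefficients in $f^*\sL_n$ is realized by an iterated extension of Tate twists of the cohomological motive of $Y$. By~\cite[\S1]{DG}, the group $H^2(Y,f^*\sL_n)$ is the realization of a mixed Tate motive.

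The curve $\tilde U$ has the homotopy type of a graph. Hence $\xi$ lifts to a rational $2$-cycle on the infinite cyclic cover of $Y$ defined by $\log t$. Up to sign, $\G_\xi(\omega)$ is the integral of $t^s\,\omega\wedge dt/t$ over this cycle. Its Taylor coefficients are therefore periods of the groups $H^2(Y,f^*\sL_n)$, and the claim follows from~\eqref{period} and~\eqref{xi-hat}.
\end{proof}

\noindent{\it Proof of Theorem~\ref{Fano}.}
\smallskip

(Threefolds.) We use the description of the 17 regularized quantum differential equations in~\cite{Gol,GZ}. Each underlies a variation with Hodge numbers $(1,1,1)$ and has maximally unipotent monodromy at $0$. In a suitable parameter, ten of the operators are hypergeometric and six have degree two in $t$. Corollary~\ref{three-term} applies to these sixteen.

For $V_{22}$ the base is the genus zero curve $X_0(11)^+$. The singularities are its only cusp, $t=0$, and its four elliptic points, where the monodromy is a reflection. A rotation preserving the local system would be an automorphism of this orbifold. The Fricke group $\Gamma_0(11)^+$ is its own normalizer in $PSL_2(\R)$, so $\V$ is primitive for every choice of $t$.

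At $t=\infty$ the monodromy is trivial or a reflection. The limiting Hodge structure is thus pure of type $(1,1,1)$, and $V_\infty$ is its quotient by a rational substructure of rank at most one. Such a substructure has type $(1,1)$. Hence $V_\infty$ has a non-zero $(2,0)$-part, and Theorem~\ref{main} applies.

\smallskip

(Grassmannians.) We may assume that $k<N/2$. The dimension $D=k(N-k)$ is even. Let $b_i$ be the $2i$th Betti number of $G(k,N)$ and put $b=b_{D/2}$.

Let $\mathcal B$ be the connection on the $z$-line defined by $(z\frac{d}{dz})^N-(Nz)^N$. Up to a sign of $z$, the quantum connection of $G(k,N)$ is $\mathcal Q=\bigwedge^k\mathcal B$, see~\cite{GGI}. For odd $N$ the differential Galois group of $\mathcal B$ is $SL_N$ by~\cite{Katz}, so $\mathcal Q$ is irreducible. Its monodromy at $0$ is unipotent, with $b_i-b_{i-1}$ Jordan blocks of size $D+1-2i$ for $0\le i\le D/2$. Its exponential factors at $\infty$ are the $e^{y_Iz}$. Here $y_I=N\sum_{\zeta\in I}\zeta$, and $I$ runs through the $k$-element subsets of $\mu_N$.

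The regularized equation is the inverse Fourier transform of the minimal extension of $\mathcal Q$. It is a simple $\mathcal D$-module on the $y$-line. We give it a Hodge structure as is done for symmetric powers in~\cite{FSY}. Take the sum of all coordinates as a function on $\{x_1\cdots x_N=1\}^k$. Form the middle direct image of the constant Hodge module, and take the sign part for the action of $S_k$. By the K\"unneth formula its Fourier transform is $\mathcal Q$ away from $z=0$, up to a sign of $z$. So it has exactly one non-constant simple constituent, and this is the regularized equation. It gives an absolutely irreducible polarizable variation of rational Hodge structure $\W$, of some weight $w$.

The construction is $\mu_N$-equivariant, and $\V$ is the descent of $\W$ to the coordinate $t=y^{-N}$. By the stationary phase formula~\cite{Mal}, the singular points of $\W$ in $\A^1$ are the $y_I$, up to a common sign, and its vanishing cycles have total dimension $\binom Nk$. The monodromy of $\W$ at $y=\infty$ is unipotent, with each Jordan block of $\mathcal Q$ shortened by one. In particular $\W$ has rank $\binom Nk-b$.

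By hypothesis no $y_I$ vanishes. So $d=\frac1N\binom Nk$, and $V_\infty$ is pure of weight $w$. The largest $|y_I|$ occurs only for sets of consecutive roots of unity, which form a single $\mu_N$-orbit. Hence $\V$ is primitive.

Put $H=H^1(\A^1,j_*\W)$. The Euler characteristic formula gives $\dim H=b$. The analogue of~\eqref{M1} shows that the weight-graded pieces of $H$ have weights $w+D+1-2i$ and dimensions $b_i-b_{i-1}$, for $0\le i\le D/2$. The piece with $i=0$ has rank one, hence even weight. Therefore $w$ is odd. We also have an exact sequence
\be\label{Gr}
0\longrightarrow H^{\mu_N}\longrightarrow M_1\longrightarrow V_\infty(-1)\longrightarrow0 .
\ee

The hypothesis on roots of unity implies $\gcd(k,N)=1$. The Gaussian binomial coefficient $\sum_ib_iq^i$ is then divisible by $1+q+\cdots+q^{N-1}$. So the sums of the $b_i$ over the residue classes modulo $N$ are all equal, and
\[
d=\sum_{j\in\Z}b_{D/2+jN}.
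\]
Since $b_i>0$ for $0\le i\le D$, we get $d>b$ if $D\ge2N$, and $d=b$ if $D<2N$.

If $D\ge2N$, then~\eqref{Gr} shows that $V_\infty\ne0$. It is pure of odd weight, so it is not of Tate type, and Theorem~\ref{main} applies.

If $D<2N$, then $k\le2$ or $(k,N)=(3,7)$. In these cases $b_i-b_{i-1}\le1$ for all $i$. For $G(3,7)$, the numbers $b_0,\ldots,b_6$ are $1,1,2,3,4,4,5$. So all graded pieces of $H$ have rank at most one. Thus $H$ is of Tate type, and the group $\mu_N$, having odd order, acts on it trivially. Now~\eqref{Gr} and $d=b$ give $M_1=H$, so all $\kappa_n$ are of Tate type.
\qed

\end{document}
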